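\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bF}{\mathbf F}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Diagonal forms with gaps in the degrees]
{Rational points on an intersection of diagonal forms with gaps in the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the common integer zeros of bounded height of diagonal forms of degrees $k_1<\dots<k_n=k$. Boyer and Robert obtained the expected asymptotic formula in $k^2+k+1$ variables when no coefficient vanishes. For large $k$ we lower this threshold by an amount that depends on the highest gap among the degrees. For instance, $k^2-3k+O(k^{2/3})$ variables suffice when $k_{n-1}\le k-k^{1/3}$. We also allow zero coefficients, and show that it is enough for each form to involve $100d^2\log(2d)$ variables, $d$ being its own degree.
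\end{abstract}

\maketitle

\section{Introduction}

Fix integers $s,n\ge1$ and $\bk=(k_1,\dots,k_n)$ with $1\le k_1<\dots<k_n$. We write $k=k_n$ and $\sigma(\bk)=k_1+\dots+k_n$. Consider a system $\bF=(F_1,\dots,F_n)$ of diagonal forms
\begin{equation}\label{forms}
F_i(\mathbf x)=\sum_{j=1}^su_{i,j}x_j^{k_i},\qquad u_{i,j}\in\ZZ,
\end{equation}
and let $N_{\bF}(X)$ count the $\mathbf x\in\ZZ^s\cap[-X,X]^s$ with $\bF(\mathbf x)=\mathbf 0$. With
\[
S(q,\mathbf a)=q^{-s}\sum_{\mathbf r\bmod q}e\big(\mathbf a\cdot\bF(\mathbf r)/q\big),\qquad
V(\beta)=\int_{[-1,1]^s}e\big(\beta\cdot\bF(\mathbf t)\big)\dd\mathbf t,
\]
the singular series and the singular integral are
\[
\mathfrak S(\bF)=\sum_{q\ge1}\sum_{\substack{\mathbf a\bmod q\\(\mathbf a;q)=1}}S(q,\mathbf a),\qquad
\mathfrak I(\bF)=\int_{\RR^n}V(\beta)\dd\beta .
\]
We say that $\bF$ has the \emph{Hardy--Littlewood property} if both converge absolutely, if for some $\eta>0$
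\begin{equation}\label{asymp}
N_{\bF}(X)=\mathfrak I(\bF)\mathfrak S(\bF)X^{s-\sigma(\bk)}+O(X^{s-\sigma(\bk)-\eta}),
\end{equation}
and if $\mathfrak I(\bF)\mathfrak S(\bF)>0$ whenever $\bF$ has nonsingular zeros over $\RR$ and over every $\QQ_p$.

Boyer and Robert \cite[Theorem 1]{BR} established this property when $s>k(k+1)$ and no $u_{i,j}$ vanishes. Their main tool is the Vinogradov Mean Value Theorem, proved by Bourgain, Demeter and Guth \cite{BDG} and by Wooley \cite{W19}. One expects $s>2\sigma(\bk)$ to suffice, so every degree that is absent from $\bk$ should lower the threshold.

Only a small part of this saving is known. Wooley \cite{W26} has recently obtained the optimal mean value estimate for $\bk=(2,3,\dots,k)$. When $k_{n-1}\le k-2$, one may combine his shifting argument from \cite{W12} (see also \cite[Theorem 4]{BR}) with \cite[Corollary 1.2]{W19}. This saves fewer than $2k$ variables, and for a single form it leads to $k^2-k+O(\sqrt k)$ variables (see \cite{Bou} and \cite[\S14]{W19}). The linear bounds of Chow and Dietmann \cite{CD} and of Davidson \cite{Dav} in Waring's problem concern variables with prescribed factorisations, and do not evaluate $N_{\bF}(X)$.

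To state our first result, suppose that $\bk\ne(1,2,\dots,k)$. Reading the integers $k,k-1,\dots,1$ in this order, one meets first $g$ consecutive members of $\bk$, then a maximal run of $m$ integers that are not in $\bk$. Thus $k_{n-g}=k-g-m$, with the convention $k_0=0$. For $\bk=(1,2,\dots,k)$ we put $g=k$ and $m=0$. We set
\[
u(\bk)=k(k+1)-\max\Big(0,\ \frac{4mk}{gm+2}-110k^{2/3}\Big).
\]

\begin{thm}\label{T1}
Let $\bF$ be as in \eqref{forms}. If each $F_i$ has more than $u(\bk)$ nonzero coefficients, then $\bF$ has the Hardy--Littlewood property.
\end{thm}

Some remarks are in order. If $g=1$, the number of variables saved is $4mk/(m+2)+O(k^{2/3})$, whereas the combination mentioned above saves at most $2mk/(m+1)$. In particular, whatever the value of $n$,
\[
u(\bk)=k^2-3k+O(k^{2/3})\qquad\text{when } k_{n-1}\le k-k^{1/3}.
\]
The saving also increases with $m$ when the two highest degrees are adjacent. For example, $u(k-1,k)=k^2-k+O(k^{2/3})$. On the other hand, we remain far from the conjectured condition $s>2\sigma(\bk)$, and $u(\bk)$ is smaller than $k(k+1)$ only when $k/g^3$ is large. The constant $110$ has not been optimised.

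Our second result shows that forms of low degree may be much sparser than Theorem \ref{T1} requires.

\begin{thm}\label{T2}
Let $\bF$ be as in \eqref{forms}. If each $F_i$ has at least $100k_i^2\log(2k_i)$ nonzero coefficients, then $\bF$ has the Hardy--Littlewood property.
\end{thm}

Theorem \ref{T1} rests on a mean value estimate for
\[
f_{\bk}(\alpha;X)=\sum_{|x|\le X}e(\alpha_1x^{k_1}+\dots+\alpha_nx^{k_n}).
\]
In the terminology of \cite{BR}, it says that $u(\bk)$ is a full-saving index for $\bk$.

\begin{thm}\label{T3}
For any $\ep>0$ one has
\[
\int_{[0,1]^n}|f_{\bk}(\alpha;X)|^{u(\bk)}\dd\alpha\ll X^{u(\bk)-\sigma(\bk)+\ep}\qquad(X\ge1).
\]
\end{thm}

We do not compute $\eta$ in general. If no coefficient vanishes and $s\ge1+\max(1+u(\bk),(n+1)k)$, with $n\ge2$, then Theorem \ref{T3} and \cite[Theorem 6]{BR} allow any $\eta<1/(nk^2)$.

Here is the idea behind Theorem \ref{T3}. A large Weyl sum stays large along many progressions $x=r+dy$, $|y|\le Y$. Each progression turns the phase into a polynomial in $y$, that is, into a point of a torus of dimension $k$. Because a degree is missing, different progressions lead to almost disjoint parts of this torus. The Vinogradov Mean Value Theorem is then shared among about $X^2/Y$ progressions, where Wooley's argument uses the $X$ shifts. The difficulty is that for $d>1$ many phases have the same image. We therefore build up $d$ one prime at a time, and bound the large values in each fibre by a Gram matrix argument. This device, together with the reduction of the degree in Lemma \ref{primepower}, is adapted from Chow and Dietmann \cite{CD}, and we use it in the mean square form given by Davidson \cite{Dav}. These authors apply it to monomials and to the class $0$ modulo $d$. Here it is applied to general polynomials and to all residue classes, so that the variables need no factorisation.

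Sections 3 and 4 contain estimates for exponential sums and their moments. Section 5 deals with rational approximations to the leading coefficients. The passage to progressions is carried out in Section 6, and Theorem \ref{T3} is deduced in Section 7. The circle method is applied in Section 8, and Section 9 completes the proofs of Theorems \ref{T1} and \ref{T2}.

\section{Notation}

We write $\TT=\RR/\ZZ$, $e(z)=\exp(2\pi iz)$, $K=k(k+1)/2$ and $\sigma=\sigma(\bk)$. The distance to the nearest integer is $\|\cdot\|$, and $(a;b)$ is a greatest common divisor. The letter $p$ denotes a prime. The parameter $X$ is large, and statements involving $\ep$ hold for every $\ep>0$. Implied constants may depend on $\ep$, $\bk$ and $\bF$.

For $\alpha\in\TT^k$ we put $P_\alpha(x)=\alpha_1x+\dots+\alpha_kx^k$ and
\[
\varphi(\alpha;X)=\frac1X\max_I\Big|\sum_{x\in I}e(P_\alpha(x))\Big|\le3,
\]
where $I$ runs over the subintervals of $[-X,X]$. For integers $d\ge1$ and $r$, we define an endomorphism $\pi_{d,r}$ of $\TT^k$ by
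\[
P_{\pi_{d,r}\alpha}(y)=P_\alpha(r+dy)-P_\alpha(r).
\]
Its matrix is triangular with diagonal $d,d^2,\dots,d^k$. It is therefore a covering map of degree $d^K$ that preserves Haar measure, and it sends Borel sets to Borel sets. One has $\pi_{p,\xi}\circ\pi_{d,r}=\pi_{dp,r+d\xi}$.

\section{Exponential sums and congruences}

\subsection{Estimates on Weyl sums}

\begin{lem}\label{weyl}
Let $W=\sum_{1\le y\le N}e(\beta_1y+\dots+\beta_Dy^D)$.
\begin{enumerate}[(i)]
\item If $D\ge3$, $2\le j\le D$, and $\beta_j$ is rational with exact denominator $q\le N^j$, then
\[
W\ll_{D,\ep} N^{1+\ep}(q^{-1}+N^{-1}+qN^{-j})^{1/(D(D-1))}.
\]
\item There is $C=C(D)$ such that, if $|W|\ge\delta N$ with $0<\delta<1/2$, then some $q\le\delta^{-C}$ satisfies $\|q\beta_j\|\le\delta^{-C}N^{-j}$ for $1\le j\le D$.
\end{enumerate}
\end{lem}

Part (i) is \cite[Theorem 5.2]{Vau} combined with the Vinogradov Mean Value Theorem (see also \cite[Proposition 1]{BR}). For (ii), see \cite[Proposition 4.3]{GT}.

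\subsection{Phases with a prime power denominator}

\begin{lem}\label{primepower}
Let $p>k$, and let $h\ge1$ be an integer with $h^3\le k^2/2$ and $p^{5h}\le X$. Let $\gamma(x)=\sum_{j=1}^kb_j(x/p)^j$ with $b_j\in\ZZ$, and suppose that $\gamma\notin\ZZ[x]$. Then for any interval $I$ of length at most $2X$,
\[
\sum_{x\in I}e(\gamma(x))\ll X^{1+\ep}p^{-h^3/k^2}.
\]
\end{lem}

\begin{proof}
Write $\gamma=G/p^\nu$, where $1\le\nu\le k$ and $G\in\ZZ[x]$ is nonzero modulo $p$. The coefficient of $x^j$ in $G$ is divisible by $p$ when $j<\nu$, so $G$ has degree at least $\nu$ modulo $p$. Hence each of $G',\dots,G^{(\nu)}$ has at most $k$ roots modulo $p$.

Suppose first that $\nu\le4h$. The complete sum modulo $p^\nu$ is $O(p^{\nu-1/2})$. For $\nu=1$ this is Weil's bound, and for $\nu\ge2$ only the $x$ with $p\mid G'(x)$ contribute. Our sum is thus $O(Xp^{-1/2}+p^{4h})$, which suffices.

Suppose now that $\nu>4h$, and define $D\ge4$ by $hD<\nu\le h(D+1)$. Split $I$ into progressions $x=\xi+p^hy$, $1\le y\le N$, where $N\ll X/p^h$. Those with $N<p^{2h}$ or with $p\mid G^{(D-1)}(\xi)$ contribute $O(X/p)$ in total. On the others, Taylor's formula shows that $\gamma(\xi+p^hy)$ is congruent modulo $\ZZ[y]$ to a polynomial of degree at most $D$. The coefficient of $y^{D-1}$ has exact denominator $p^{\nu-h(D-1)}\in(p^h,p^{2h}]$. By Lemma \ref{weyl} (i), each such progression contributes $O(N^{1+\ep}p^{-h/D^2})$. It remains to note that $D\le k/h$.
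\end{proof}

\subsection{Polynomial congruences}

The following fact is well known (compare \cite{Ste}).

\begin{lem}\label{classes}
Let $G\in\ZZ[z]$ have degree at most $g$, where $g\ge1$. The solutions of $G(z)\equiv0\pmod q$ form a union of $O_{g,\ep}(q^\ep)$ residue classes whose moduli divide $q$.
\end{lem}

\begin{proof}
We may assume that $G$ is not constant. By the Chinese remainder theorem, it suffices to show that $g$ classes are enough when $q$ is a power of $p$. Let $z\in\ZZ_p$ be a solution, and let $\zeta\in\overline{\QQ}_p$ be a root of $G$ nearest to $z$. If $|z'-\zeta|_p\le|z-\zeta|_p$, then $|z'-\zeta'|_p\le|z-\zeta'|_p$ for every root $\zeta'$, so that $|G(z')|_p\le|G(z)|_p$. The solutions thus form a union of at most $g$ discs intersected with $\ZZ_p$, and this set is periodic modulo $q$.
\end{proof}

\section{Vinogradov integrals and large values}

\subsection{Classical inequalities on moments}

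\begin{lem}\label{moments}
The following estimates hold.
\begin{enumerate}[(i)]
\item Let $\mathbf h=(h_1,\dots,h_r)$ consist of $r\ge0$ distinct integers in $[1,D]$, and let $|w_x|\le1$. Then
\[
\int_{\TT^r}\Big|\sum_{|x|\le X}w_xe\Big(\sum_i\alpha_ix^{h_i}\Big)\Big|^{D(D+1)}\dd\alpha\ll_{D,\ep} X^{D(D+1)-\sigma(\mathbf h)+\ep}.
\]
\item If $1\le t\le m$ and $v=(k-t)(k-t+1)$, then
\[
\int_{\TT^n}|f_{\bk}(\alpha;X)|^v\dd\alpha\ll X^{v-\sigma+gt+\ep}.
\]
\item One has $\int_{\TT^k}\varphi(\alpha;X)^{2K}\dd\alpha\ll X^{-K+\ep}$.
\end{enumerate}
\end{lem}

\begin{proof}
For an even integer $v$ and $\mathbf h\subset\mathbf h'$, orthogonality gives
\[
X^{\sigma(\mathbf h)}\int\Big|\sum_{|x|\le X}w_xe\Big(\sum_i\alpha_ix^{h_i}\Big)\Big|^v\dd\alpha\ll X^{\sigma(\mathbf h')}\int|f_{\mathbf h'}(\alpha;X)|^v\dd\alpha .
\]
Taking $\mathbf h'=(1,\dots,D)$, we obtain (i) from the Vinogradov Mean Value Theorem.

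For (ii), let $\mathbf h'$ consist of the integers in $[1,k]$ outside $(k-g-t,k-g]$. There are $k-t$ of them, and $\sigma(\mathbf h')=v/2+gt$. By \cite[Corollary 1.2]{W19}, the moment of order $r(r+1)$ attached to any $r$ distinct degrees is $O(X^{r(r+1)/2+\ep})$. This gives (ii).

For (iii), the usual completion of a sum gives
\[
X\varphi(\alpha;X)\le\int_{\TT}\Big|\sum_{|x|\le X}e(P_\alpha(x)+\theta x)\Big|\min(3X,\|\theta\|^{-1})\dd\theta .
\]
We conclude by Minkowski's inequality and (i).
\end{proof}

\subsection{Large values on a fibre}

\begin{lem}\label{fibre}
Let $p$ and $h$ be as in Lemma \ref{primepower}. Suppose that $\delta^2p^{h^3/k^2}\ge X^{\eta}$ for some fixed $\eta>0$. Then, for $X$ large and for all $\xi\in\ZZ$ and $\beta\in\TT^k$,
\[
\sum_{\substack{\pi_{p,\xi}\alpha=\beta\\ \varphi(\alpha;X)\ge\delta}}\varphi(\alpha;X)^2\le18 .
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum and $J$ its number of terms, so that $J\le\delta^{-2}\Sigma$. To each $\alpha$ attach the vector $v_\alpha=(\mathbf 1_{I_\alpha}(x)e(P_\alpha(x)))_{|x|\le X}$, where $I_\alpha$ attains the maximum in $\varphi(\alpha;X)$. If $\alpha\ne\alpha'$ lie in the fibre, then $P_{\alpha-\alpha'}(x+\xi)-P_{\alpha-\alpha'}(\xi)$ has the shape required in Lemma \ref{primepower}. Hence $|\langle v_\alpha,v_{\alpha'}\rangle|\le\delta^2X/6$. The norm of the Gram matrix is at most its largest absolute row sum, and so at most $3X+J\delta^2X/6$. Testing against the constant vector $1$, we get
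\[
X^2\Sigma=\sum_\alpha|\langle v_\alpha,1\rangle|^2\le3X(3X+\Sigma X/6),
\]
and the lemma follows.
\end{proof}

\section{Estimates related to the leading coefficients}

In Sections 5 and 6 we assume that
\begin{equation}\label{range}
m\ge1,\qquad k^{1/3}>27g .
\end{equation}
We put $l=k-g$ and $B=g^2+g+1$. Then $l\notin\bk$, $l\ge9k/10$ and $B\le k^{2/3}/243$. For $\alpha\in\TT^k$ let
\[
Q_\alpha(z)=\sum_{i=0}^gc_i(\alpha)z^i,\qquad c_i(\alpha)=\binom{l+i}{l}\alpha_{l+i}.
\]
For real coefficients this is $P_\alpha^{(l)}(z)/l!$. If $\beta=\pi_{d,r}\alpha$, we thus have the following identities between polynomials with coefficients in $\TT$:
\begin{equation}\label{transform}
Q_\beta(y)=d^lQ_\alpha(r+dy),\qquad d^kQ_\alpha(z)=\sum_{i=0}^gc_i(\beta)(z-r)^id^{g-i}.
\end{equation}

\subsection{Partial major arcs}

Let $\mathfrak N(Z;X)$ be the set of $\alpha\in\TT^k$ for which some positive integer $q\le Z$ satisfies
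\[
\|qc_i(\alpha)\|\le ZX^{-l-i}\qquad(0\le i\le g).
\]

\begin{lem}\label{persist}
There is $C_1=C_1(k)\ge1$ with the following property. Let $1\le Z\le X^{l/10}$, $1\le M\le X^{1/6}$ and $\alpha\notin\mathfrak N(C_1Z;X)$. Then there are only $O(\log X)$ primes $p\in[2M,4M]$ such that $\pi_{p,\xi}\alpha\in\mathfrak N(Z;X/M)$ for some $\xi\in[0,p)$.
\end{lem}

\begin{proof}
For each such prime, the second identity in \eqref{transform} provides $q_p\le Z$ with
\[
\|q_pp^kc_j(\alpha)\|\ll\sum_{i\ge j}p^{g-j}Z(M/X)^{l+i}\ll Zp^kX^{-l-j}.
\]
Hence, for a suitable $C_1$, there are integers $a_{j,p}$ with
\[
\Big|c_j(\alpha)-\frac{a_{j,p}}{q_pp^k}\Big|\le\frac{C_1Z}{q_pX^{l+j}}\qquad(0\le j\le g).
\]
Since $Z^3M^{2k}=o(X^l)$, these rational numbers do not depend on $p$. Their least common denominator $q_0$ has $O(\log X)$ prime factors. If one of our primes did not divide $q_0$, we would have $q_0\mid q_p$, and so $\alpha\in\mathfrak N(C_1Z;X)$.
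\end{proof}

\subsection{The index of a point}

Let $\alpha\in\TT^k$ satisfy $\|\alpha_l\|\le X^{-l}$. We define its \emph{index} $Z(\alpha)$, which depends only on $\alpha_{l+1},\dots,\alpha_k$. If $\alpha\notin\mathfrak N(X^B;X)$, we put $Z(\alpha)=\infty$. Otherwise we may write
\begin{equation}\label{split}
Q_\alpha(z)=\alpha_l+R(z)+\Theta(z),\qquad R(0)=\Theta(0)=0 .
\end{equation}
Here the coefficients of $R$ are rational with least common denominator $q(\alpha)\le X^B$, and the coefficient of $z^i$ in $\Theta$ is real and of modulus at most $X^{B-l-i}$. As $3B<l$, this determines $\Theta$, and it determines $R$ modulo $\ZZ[z]$.

Let $b(\alpha)$ be the least modulus of a residue class on which $R$ takes integer values. With $C_2=2^{k^2}$, let $\Lambda(\alpha)$ be the greatest length of a subinterval of $[-C_2X,C_2X]$ on which $|\Theta|\le C_2X^{-l}$. We put
\[
Z(\alpha)=b(\alpha)X/\Lambda(\alpha)\gg1 .
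\]

\begin{lem}\label{measure}
Let $c=g(g+3)/2$ and $\sigma_1=(l+1)+\dots+k$. For $Z_0\le X^3$, the set of $(\alpha_{l+1},\dots,\alpha_k)\in\TT^g$ with $Z(\alpha)\le Z_0$ has measure $O(Z_0^cX^{-\sigma_1+\ep})$.
\end{lem}

\begin{proof}
The map $(\alpha_{l+1},\dots,\alpha_k)\mapsto(c_1(\alpha),\dots,c_g(\alpha))$ preserves measure. Put $\kappa=g(g+1)/2$, and fix the value $b\ll Z_0$ of $b(\alpha)$.

If $R$ takes integer values on the class $z_0$ modulo $b$, then $g!R(z_0+by)\in\ZZ[y]$. The Taylor coefficient of order $i$ of $R$ at $z_0$ therefore lies in $(g!\,b^i)^{-1}\ZZ$. Summing over $z_0$, we find $O(b^{\kappa+1})$ choices for $R$ modulo $\ZZ[z]$. If $g=1$, then $q(\alpha)\mid b$ and there are at most $b$ choices. In all cases there are $O(b^{c-1})$ choices.

Next put $U=Z_0/b$, so that $\Lambda(\alpha)\ge X/U$. Then $|\Theta|\le C_2X^{-l}$ on one of $O(U)$ fixed intervals of length $X/(2U)$. At the left endpoint of that interval, the Taylor coefficient of order $i$ of $\Theta$ is $O(U^iX^{-l-i})$. These coefficients, for $1\le i\le g$, come from those of $\Theta$ by a unipotent linear map. So $\Theta$ is confined to a set of volume $\ll U^{\kappa+1}X^{-\sigma_1}\ll U^cX^{-\sigma_1}$.

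We conclude by summing $b^{c-1}(Z_0/b)^cX^{-\sigma_1}$ over $b$.
\end{proof}

\section{A refined estimate on large values}

\subsection{The sequence of scales}

Fix $a\ge1/(2k)$. We put $x_0=1$ and define successively
\[
y_\tau=k\sqrt{18a/x_\tau},\qquad h_\tau=\lceil y_\tau\rceil,\qquad x_{\tau+1}=x_\tau\Big(1-\frac1{6h_\tau}\Big).
\]
Since $y_\tau\ge1$, one has $y_{\tau+1}\ge y_\tau+y_\tau/(12h_\tau)\ge y_\tau+1/24$. Let $T\ge0$ be the first index for which $h_T>H:=k^{2/3}/2$. We have $H>364$ by \eqref{range}. From $y_T>H-1$, and from $y_{T-1}\le H$ when $T\ge1$, we obtain
\begin{equation}\label{Tbounds}
T\le12k^{2/3},\qquad k^{-1/3}\le x_T\le73ak^{2/3}.
\end{equation}
We write $X_\tau=X^{x_\tau}$, $Y=X_T$ and $M_\tau=X_\tau/X_{\tau+1}=X_\tau^{1/(6h_\tau)}$. Then
\begin{equation}\label{scales}
X^B\le Y^{l/100},\qquad h_\tau^3\le k^2/8,\qquad M_\tau^{h_\tau^3/k^2}\ge X^{3a}\qquad(0\le\tau<T).
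\end{equation}
For $X$ large, the intervals $[2M_\tau,4M_\tau]$ are disjoint.

\begin{prop}\label{large}
Let $E\subset\TT^k$ be a Borel set on which $\|\alpha_l\|\le X^{-l}$, $\varphi(\alpha;X)\ge X^{-a}$ and $Z(\alpha)\ge Z_0$. Then
\[
X^K\int_E\varphi(\alpha;X)^{2K+2T}\dd\alpha\ll X^\ep\Big(\frac Y{X^2}+\frac1{Z_0}\Big).
\]
\end{prop}

The rest of this section is the proof. After splitting $E$ in two, we may suppose that $Z(\alpha)$ is infinite throughout $E$ (the \emph{minor case}) or finite throughout $E$ (the \emph{major case}).

\subsection{Passage to arithmetic progressions}

For $0\le\tau\le T$, let $\mathcal P_\tau$ be the set of pairs $(d,r)$ with $0\le r<d$ and $d=p_0\cdots p_{\tau-1}$, where $p_i\in[2M_i,4M_i]$. Put $\delta_\tau=16^{-\tau}X^{-a}$. We call $(d,r)\in\mathcal P_\tau$ \emph{regular} for $\alpha\in E$ if
\begin{enumerate}[(a)]
\item $(d;r)=1$;
\item $\varphi(\pi_{d,r}\alpha;X_\tau)\ge\delta_\tau$;
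\item $\pi_{d,r}\alpha\notin\mathfrak N(C_1^{-\tau}X^B;X_\tau)$ in the minor case, and $(d;q(\alpha))=1$ in the major case.
\end{enumerate}
Let $E_\tau(d,r)$ be the image under $\pi_{d,r}$ of the set of $\alpha\in E$ for which $(d,r)$ is regular. Thus $E_0(1,0)=E$. We set
\[
\mathcal J_\tau=\sum_{(d,r)\in\mathcal P_\tau}\int_{E_\tau(d,r)}\varphi(\beta;X_\tau)^{2K+2(T-\tau)}\dd\beta .
\]

\begin{lem}\label{step}
For $0\le\tau<T$ one has $\mathcal J_\tau\ll M_\tau^{-K-2}(\log X)\mathcal J_{\tau+1}$.
\end{lem}

\begin{proof}
Write $M=M_\tau$ and $v=2K+2(T-\tau-1)$. Let $\beta=\pi_{d,r}\alpha$, with $(d,r)$ regular for $\alpha$. For each $p\in[2M,4M]$, splitting into residue classes gives
\begin{equation}\label{residues}
\varphi(\beta;X_\tau)\le\frac1M\sum_{0\le\xi<p}\varphi(\pi_{p,\xi}\beta;X_{\tau+1}).
\end{equation}
Apart from $O(\log X)$ primes $p$, the pair $(dp,r+d\xi)$ satisfies (c) for every $\xi$. This is clear in the major case, and follows from Lemma \ref{persist} in the minor case.

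Take $p$ outside this exceptional set. Since $p\nmid d$, condition (a) fails for only one $\xi$, which contributes at most $3/M\le\delta_\tau/4$ to \eqref{residues}. The $\xi$ for which (b) fails contribute at most $4\delta_{\tau+1}=\delta_\tau/4$. The remaining $\xi$ therefore contribute at least $\frac12\varphi(\beta;X_\tau)$. By H\"older's inequality and an average over $p$,
\[
\varphi(\beta;X_\tau)^v\ll\frac{\log X}{M^2}\sum_{p,\xi}G_{p,\xi}(\pi_{p,\xi}\beta),\qquad
G_{p,\xi}=\mathbf 1_{E_{\tau+1}(dp,r+d\xi)}\,\varphi(\,\cdot\,;X_{\tau+1})^v .
\]
We multiply by $\varphi(\beta;X_\tau)^2$ and integrate over $E_\tau(d,r)$. By \eqref{scales} and (b), Lemma \ref{fibre} applies with $X_\tau$, $h_\tau$ and $\delta_\tau$. Hence
\begin{align*}
\int_{E_\tau(d,r)}\varphi(\beta;X_\tau)^2G_{p,\xi}(\pi_{p,\xi}\beta)\dd\beta
&=p^{-K}\int_{\TT^k}G_{p,\xi}(\gamma)\sum_{\substack{\beta\in E_\tau(d,r)\\\pi_{p,\xi}\beta=\gamma}}\varphi(\beta;X_\tau)^2\dd\gamma\\
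&\le18p^{-K}\int_{\TT^k}G_{p,\xi}(\gamma)\dd\gamma .
\end{align*}
Each element of $\mathcal P_{\tau+1}$ can be written as $(dp,r+d\xi)$ in exactly one way, so the lemma follows on summing over $(d,r)$.
\end{proof}

At the last scale we also translate. For each integer $\rho\in[0,Y)$ one has $\varphi(\beta;Y)\le2\varphi(\pi_{1,\rho}\beta;2Y)$, and $\pi_{1,\rho}$ is a bijection. Therefore
\[
\mathcal J_T\ll\frac1Y\int_{\TT^k}\varphi(\beta;2Y)^{2K}\mathcal M(\beta)\dd\beta,
\]
where $\mathcal M(\beta)$ counts the triples $(d,r_0,\rho)$ with $(d,r_0)\in\mathcal P_T$ and $\beta\in\pi_{1,\rho}E_T(d,r_0)$. As $M_0\cdots M_{T-1}=X/Y$, Lemmas \ref{step} and \ref{moments} (iii) give
\[
X^K\mathcal J_0\ll X^{\ep-2}Y\sup_\beta\mathcal M(\beta).
\]
Proposition \ref{large} is thus a consequence of the next lemma.

\subsection{The multiplicity of the images}

\begin{lem}\label{mult}
For every $\beta\in\TT^k$ one has $\mathcal M(\beta)\ll X^\ep\big(1+X^2/(YZ_0)\big)$.
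\end{lem}

\begin{proof}
A triple counted by $\mathcal M(\beta)$ is determined by the pair $(d,r)$, where $r=r_0+d\rho$. This pair satisfies
\begin{equation}\label{pairs}
(d;r)=1,\qquad 2^TX/Y\le d\le4^TX/Y,\qquad0\le r\le2\cdot4^TX,
\end{equation}
and $\beta=\pi_{d,r}\alpha$ for some $\alpha\in E$ for which $(d,r_0)$ is regular.

\emph{The minor case.} Taking $z=0$ in \eqref{transform}, we find that
\[
\Big\|\sum_{i=0}^gc_i(\beta)(-r)^id^{g-i}\Big\|\le d^kX^{-l}\ll X^gY^{-k}.
\]
Suppose that there are $g+1$ pairs. The fractions $r/d$ are distinct, so these $g+1$ linear forms in the $c_i(\beta)$ have a nonzero Vandermonde determinant $\Delta\ll X^{g(g+1)}$. Cramer's rule gives $\|\Delta c_i(\beta)\|\ll X^{g(g+1)}Y^{-k}$ for each $i$. For $0\le\rho<Y$ it follows that $\pi_{1,-\rho}\beta\in\mathfrak N(CX^{B-1};Y)$, with $C=C(k)$. This contradicts (c). Hence $\mathcal M(\beta)\le g$.

\emph{The major case.} Fix one pair $(d,r)$ with its point $\alpha$, and let $(d',r')$ be any pair, with its point $\alpha'$. We use \eqref{split} for both points, representing $\alpha_l$ and $\alpha'_l$ in $[-X^{-l},X^{-l}]$, and we write $\tilde R$, $\tilde\Theta$ for the polynomials attached to $\alpha'$. By \eqref{transform},
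\[
Q_\beta(y)=d^lR(r+dy)+d^l\big(\alpha_l+\Theta(r+dy)\big).
\]
The first term has least common denominator $q=q(\alpha)\le X^B$, because $(d;q)=1$. The coefficients of the second term are $O(X^BY^{-l})$. Since $X^{3B}=o(Y^l)$, such a decomposition is unique. Consequently $q(\alpha')=q$, so that $(d';q)=1$, and
\begin{gather*}
d^lR(r+dy)\equiv d'^{\,l}\tilde R(r'+d'y)\pmod{\ZZ[y]},\\
d^l\big(\alpha_l+\Theta(r+dy)\big)=d'^{\,l}\big(\alpha'_l+\tilde\Theta(r'+d'y)\big).
\end{gather*}
We take $y=-r'/d'$ and put $z=r-dr'/d'$. Using \eqref{pairs} and $T\le k/2$, we obtain
\[
qR(z)\equiv0\pmod q,\qquad|z|\le C_2X,\qquad|\Theta(z)|\le C_2X^{-l},
\]
where $z$ is read in $\ZZ/q\ZZ$ in the congruence.

By Lemma \ref{classes}, $z$ lies in one of $O(X^\ep)$ classes, each to a modulus $b\mid q$ with $b\ge b(\alpha)$. As a real number, $z$ lies in one of $O(1)$ intervals of length at most $\Lambda(\alpha)$. If two distinct pairs $(d',r')$ and $(d'',r'')$ lead to the same class, then $b$ divides the nonzero integer $r'd''-r''d'$. The two values of $z$ then differ by at least $db/(d'd'')\gg bY/X$. Therefore
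\[
\mathcal M(\beta)\ll X^\ep\Big(1+\frac{\Lambda(\alpha)X}{b(\alpha)Y}\Big)=X^\ep\Big(1+\frac{X^2}{YZ(\alpha)}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}

Write $u=u(\bk)$. By Lemma \ref{moments} (i) we may suppose that $u<2K$, and then \eqref{range} holds. We choose
\[
t=\min(m,\lceil k^{1/3}\rceil),\qquad\Gamma=\frac{4kt}{gt+2},\qquad a=\frac{gt+2}{t(2k+1-t)}\ge\frac1{2k}.
\]
One has $4mk/(gm+2)\le\Gamma+8k^{2/3}$ and $2(g+t)\le k^{2/3}$. Hence
\begin{equation}\label{ubound}
u\ge2K-\Gamma+102k^{2/3},\qquad 2/a\ge\Gamma-2t\ge\Gamma-k^{2/3}.
\end{equation}

Put $\psi(\alpha)=|f_{\bk}(\alpha;X)|/X$, and for $\mathcal A\subset\TT^n$ write
\[
\mathcal I(\mathcal A,v)=X^\sigma\int_{\mathcal A}\psi(\alpha)^v\dd\alpha .
\]
We must show that $\mathcal I(\TT^n,u)\ll X^\ep$. Since $\psi\le3$, on any part of $\TT^n$ it is enough to prove this with an exponent not exceeding $u$.

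We regard $\TT^n$ as the subgroup of $\TT^k$ on which the coordinates of degree $j\notin\bk$ vanish. Let $\mathcal A^*\subset\TT^k$ be obtained from $\mathcal A$ by letting each of these coordinates range over $[0,X^{-j}]$. If $\alpha^*$ arises from $\alpha$ in this way, partial summation gives $\psi(\alpha)\le C_0\varphi(\alpha^*;X)$ with $C_0=C_0(k)$, and $Z(\alpha^*)=Z(\alpha)$. We put $v_1=2K+2T$ and apply Proposition \ref{large} to $\mathcal A^*$. It shows that if $\psi\ge C_0X^{-a}$ and $Z(\alpha)\ge Z_0$ on $\mathcal A$, then
\begin{equation}\label{gain}
\mathcal I(\mathcal A,v_1)\ll X^\ep(YX^{-2}+Z_0^{-1}).
\end{equation}
We now divide $\TT^n$ into $O(\log X)$ sets of three kinds.

\subsection{Small values}

Let $\mathcal A$ be the set where $\psi<C_0X^{-a}$, and put $v_0=(k-t)(k-t+1)$. By Lemma \ref{moments} (ii),
\[
\mathcal I(\mathcal A,v_0+gt/a)\ll X^{-gt}\mathcal I(\TT^n,v_0)\ll X^\ep .
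\]
Our choice of $a$ gives $v_0+gt/a=2K-2/a$, and this is at most $u$ by \eqref{ubound}.

\subsection{Large values of large index}

Let $\mathcal A$ be the set where $\psi\ge C_0X^{-a}$ and $Z(\alpha)\ge X^2/Y$. Put $v=v_1-(2-x_T)/a$. By \eqref{gain},
\[
\mathcal I(\mathcal A,v)\ll X^{2-x_T}\mathcal I(\mathcal A,v_1)\ll X^\ep .
\]
By \eqref{Tbounds} and \eqref{ubound}, we have $v\le2K-\Gamma+(24+73+1)k^{2/3}\le u$.

\subsection{Large values of small index}

For $1\ll Z_0\le X^2/Y$, let $\mathcal A$ be the set where $\psi\ge C_0X^{-a}$ and $Z_0\le Z(\alpha)<2Z_0$. Then \eqref{gain} gives $\mathcal I(\mathcal A,v_1)\ll X^\ep/Z_0$.

The members of $\bk$ below $l$ are at most $D=k-g-t$. Put $v_2=D(D+1)$. We integrate over these coordinates by Lemma \ref{moments} (i), absorbing the $g$ leading terms of the phase into the weights $w_x$. Lemma \ref{measure} then yields $\mathcal I(\mathcal A,v_2)\ll X^\ep Z_0^c$.

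By H\"older's inequality, $\mathcal I(\mathcal A,v)\ll X^\ep$ for
\[
v=\frac{cv_1+v_2}{c+1}\le2K+2T-\frac{2(g+t)(2k+1-g-t)}{(g+1)(g+2)}.
\]
Now $(g+t)(gt+2)-t(g+1)(g+2)=g(t-1)(t-2)\ge0$, so the last fraction is at least $\Gamma-2(g+t)$. Thus $v\le2K-\Gamma+25k^{2/3}\le u$. This completes the proof of Theorem \ref{T3}.

\section{Singular integrals, singular series and the circle method}

For $1\le j\le s$ we put
\[
f_j(\alpha)=f_{\bk}\big((u_{1,j}\alpha_1,\dots,u_{n,j}\alpha_n);X\big),\qquad\psi_j=|f_j|/(3X)\le1 .
\]
By orthogonality, $N_{\bF}(X)$ is the integral of $f_1\cdots f_s$ over $\TT^n$.

\begin{prop}\label{circle}
Suppose that no $F_i$ is identically zero, and that for some $\theta\in(0,1)$
\begin{equation}\label{hyp}
\int_{\TT^n}(\psi_1\cdots\psi_s)^\theta\dd\alpha\ll X^{-\sigma+\ep}.
\end{equation}
Then $\bF$ has the Hardy--Littlewood property.
\end{prop}

\begin{proof}
For $1\le Q\le X^{1/4}$, let $\mathfrak M(Q)$ be the union of the disjoint boxes
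\[
\alpha_i=a_i/q+\beta_iX^{-k_i},\qquad q\le Q,\quad(\mathbf a;q)=1,\quad\beta\in[-Q,Q]^n .
\]
On each box, splitting into classes modulo $q$ and comparing sums with integrals gives
\begin{equation}\label{approx}
X^{-s}f_1\cdots f_s=S(q,\mathbf a)V(\beta)+O(Q^2/X).
\end{equation}
From \eqref{hyp} we deduce that
\[
\Big(\sum_{q\le Q}\sum_{(\mathbf a;q)=1}|S(q,\mathbf a)|^\theta\Big)\Big(\int_{[-Q,Q]^n}|V(\beta)|^\theta\dd\beta\Big)\ll X^\ep+Q^{2n+1}(Q^2/X)^\theta .
\]
Both factors on the left are $\gg1$. Taking for $X$ a large fixed power of $Q$, we see that each is $O(Q^\ep)$.

If $(\mathbf a;q)=1$, some $a_i/q$ has denominator at least $q^{1/n}$. Choosing $j$ with $u_{i,j}\ne0$ and using \cite[Theorem 7.1]{Vau}, we get $S(q,\mathbf a)\ll q^{\ep-1/(nk)}$. Similarly, \cite[Theorem 7.3]{Vau} gives $V(\beta)\ll(1+|\beta|)^{-1/k}$. Since $\theta<1$, a dyadic summation shows that $\mathfrak S(\bF)$ and $\mathfrak I(\bF)$ converge absolutely, with tails $O(Q^{-\eta_1})$ for some $\eta_1>0$.

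Now take $Q=X^{1/(2n+4)}$. By \eqref{approx}, the contribution of $\mathfrak M(Q)$ to $N_{\bF}(X)$ has the form of the right side of \eqref{asymp}.

Suppose that $\psi_1\cdots\psi_s\ge X^{-\eta_2}$ at $\alpha$. For each $i$, we apply Lemma \ref{weyl} (ii) to the positive or the negative half of a sum $f_j$ with $u_{i,j}\ne0$. This gives $q_i\ll X^{C\eta_2}$ with $\|q_i\alpha_i\|\ll X^{C\eta_2-k_i}$. If $\eta_2>0$ is small enough, it follows that $\alpha\in\mathfrak M(Q)$. By \eqref{hyp}, the complement of $\mathfrak M(Q)$ therefore contributes $O(X^{s-\sigma-(1-\theta)\eta_2+\ep})$, which proves \eqref{asymp}.

Once absolute convergence is known, nonsingular local zeros make $\mathfrak I(\bF)$ and $\mathfrak S(\bF)$ positive, by the inverse function theorem and Hensel's lemma. The details are in the proofs of \cite[Lemmas 5.1 and 5.2]{BR}, where the hypotheses on $s$ and on the $u_{i,j}$ serve only to ensure convergence.
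\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

It remains to check \eqref{hyp}. We use two standard facts. The first is Finner's form of H\"older's inequality \cite{Fin}. Suppose that each function $G_j\ge0$ on a torus depends only on the coordinates in a set $I_j$, and that every coordinate lies in exactly $w$ of these sets. Then
\begin{equation}\label{finner}
\int\prod_jG_j^{1/w}\le\prod_j\Big(\int G_j\Big)^{1/w}.
\end{equation}
The second follows from Bernstein's inequality. If $W$ is a trigonometric polynomial of degree at most $N$, with $N\ge1$, then
\begin{equation}\label{bern}
\sup_{\TT}|W|^v\ll_v N\int_{\TT}|W|^v\qquad(v>0).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Put $u=u(\bk)$ and $w=\lfloor u\rfloor+1$. For each $i$, select exactly $w$ indices $j$ with $u_{i,j}\ne0$. Let $I_j$ be the set of $i$ for which $j$ is selected, and let $\Psi_j$ be the supremum of $\psi_j$ over the coordinates outside $I_j$. We apply \eqref{bern} to $f_{\bk}$ in each of these coordinates. For $i\in I_j$, multiplication by $u_{i,j}$ preserves the measure on $\TT$. Theorem \ref{T3} therefore gives
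\[
\int\Psi_j^u\ll X^\ep\prod_{i\in I_j}X^{-k_i}.
\]
By \eqref{finner}, the estimate \eqref{hyp} holds with $\theta=u/w<1$, and Proposition \ref{circle} applies.

\subsection{Proof of Theorem \ref{T2}}

For $\nu\ge0$ we set
\[
\mathcal B_\nu=\{i:2^{\nu-1}<k_i\le2^\nu\},\qquad v_\nu=2^\nu(2^\nu+1),\qquad w_\nu=4(\nu+1)4^\nu .
\]
If $i\in\mathcal B_\nu$, then $F_i$ has at least $2w_\nu$ nonzero coefficients, because $2w_\nu\le32k_i^2\log_2(4k_i)$.

We select indices in stages $\nu=0,1,\dots$. At stage $\nu$, for each $i\in\mathcal B_\nu$, we select exactly $w_\nu$ indices $j$ with $u_{i,j}\ne0$, avoiding those selected at a stage $\mu<\nu/2$. This is possible, since at most $\sum_{\mu<\nu/2}2^\mu w_\mu\le w_\nu$ indices are to be avoided. Let $I_{j,\nu}$ be the set of $i\in\mathcal B_\nu$ for which $j$ is selected.

An index first selected at stage $\mu$ is selected only at stages $\nu\in[\mu,2\mu]$. At each of these one has $v_\nu/w_\nu\le1/(2\mu+2)$. Hence
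\begin{equation}\label{product}
(\psi_1\cdots\psi_s)^{1/2}\le\prod_\nu\Pi_\nu,\qquad\Pi_\nu=\prod_{j:\,I_{j,\nu}\ne\emptyset}\Psi_{j,\nu}^{v_\nu/w_\nu},
\end{equation}
where $\Psi_{j,\nu}$ is the supremum of $\psi_j$ over the coordinates $\alpha_i$ with $k_i\le2^\nu$ and $i\notin I_{j,\nu}$.

Fix the coordinates with $k_i>2^\nu$, and absorb them into the weights in Lemma \ref{moments} (i), with $D=2^\nu$. Using \eqref{bern} and \eqref{finner} as before, we obtain, uniformly in the fixed coordinates,
\[
\int\Pi_\nu\prod_{i\in\mathcal B_\nu}\dd\alpha_i\ll X^\ep\prod_{i\in\mathcal B_\nu}X^{-k_i}.
\]
The function $\Pi_\nu$ does not depend on the coordinates in $\mathcal B_\mu$ for $\mu<\nu$. We may therefore integrate \eqref{product} over the coordinates in $\mathcal B_0,\mathcal B_1,\dots$ in turn. This gives \eqref{hyp} with $\theta=1/2$, and Proposition \ref{circle} completes the proof.

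\end{document}
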